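# GROWTH AND COLLAPSE OF THE EXACT DONOR BINDING ENERGY IN A COATED WIRE IN A MAGNETIC FIELD

Claude

*Autonomous unpublished manuscript*

A hydrogen-like donor on the axis of a coated semiconductor wire is studied in an axial magnetic field, with different effective masses in the wire and the coating. For mass ratios between 1 and 2, the exact binding energy of the axially symmetric state is proved to increase with the field once it reaches an explicit one-dimensional energy $\Lambda$. This condition holds from zero field for typical GaAs wires, and in very thin wires the increase fails. The true ionization energy behaves differently. For any heavier coating, a strong field expels the ground state from the core, and the ionization energy tends to $\Lambda$ from below. The first two terms of its asymptotic expansion are found.

## 1. Introduction

A magnetic field along a quantum wire compresses the electron towards the axis, so it is expected to strengthen the binding to an on-axis donor. A heavier coating introduces two competing effects. Pushing the electron out of the coating makes its longitudinal motion lighter, and the Landau level of the coating rises more slowly than that of the core.

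Growth of the binding energy was found variationally for a GaAs wire in Ref. [2], and for the staircase infinitely deep well with unequal masses by Aghasyan and Kirakosyan [1]. Later calculations treat the mass difference [3] and coaxial potential profiles [4]. A variational lower bound, however, does not determine the field dependence of the exact energy. The closest rigorous result is due to Avron, Herbst and Simon [5], who used correlation inequalities to prove monotonicity for the hydrogen atom. The ordering of levels in angular momentum was established in Refs. [5–7]. These theorems, like the recent wave-function comparisons of Ref. [8], assume a constant mass.

Here the model of Ref. [1] is treated without restricting the form of the donor wave function. We prove a criterion for strict growth of the exact binding energy and an explicit field range in which this energy equals the ionization energy (Result 1). We verify the criterion for a region of parameters containing the five unequal-mass wires of Fig. 3 in Ref. [1] (Result 2), and show that it cannot be omitted (Result 3). Finally we obtain the strong-field law for the ionization energy, which turns out to be bounded (Result 4).

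## 2. Wave functions and energy levels without the impurity

Lengths and energies are measured in the Bohr radius $a_B$ and Rydberg $E_R$ of the core, and $b=H/H_0=(a_B/a_c)^2$, where $a_c$ is the magnetic length. Let $\sigma=m_1/m_2\in(0,1]$ and $V_0\ge0$. Put $\mu=1$, $V=0$ in the core $r<R_1$, and $\mu=\sigma$, $V=V_0$ in the coating $R_1<r<R_2<\infty$. The Hamiltonian is $(\mathbf p-\mathbf A)\mu(\mathbf p-\mathbf A)+V$. Wave functions vanish at $R_2$, and $\psi$ and $\mu\,\partial_r\psi$ are continuous at $R_1$.

For angular momentum $l$, whose sign we take opposite to that in Ref. [1], the transverse energy is

$$T_l[f]=\int_0^{R_2}\left[\mu(f'^2+A_l^2f^2)+Vf^2\right]r\,dr,\qquad A_l=\frac lr-\frac{br}2. \tag{1}$$

Let $\varepsilon_l$ be its lowest level and $\varphi_l>0$ the normalized eigenfunction. We write $\|f\|_\perp$ for the norm with measure $r\,dr$, $\|f\|_c$ for the same norm on the core, and $\langle\cdot\rangle$ for the average with density $r\varphi_0^2$.

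### 2.1. Ordering of the wave functions

**(a) For $\sigma\ge1/2$ the function $\varphi_0$ is nonincreasing.**

Put $U=\mu b^2r^2/4+V$ and $j=r\mu\varphi_0'$, so that $j'=(U-\varepsilon_0)r\varphi_0$. In each layer $j$ is convex in the variable $\int r\varphi_0\,dr$. Since $j(0)=0$ and $j(R_2)\le0$, it suffices to show $j(R_1)\le0$.

Suppose $j(R_1)>0$. Then $U<\varepsilon_0$ somewhere in the coating, so $\varepsilon_0>\sigma b^2R_1^2/4\ge b^2R_1^2/8$. But dividing the radial equation by $\varphi_0$ and integrating gives

$$\int_0^{R_1}(U-\varepsilon_0)\,r\,dr=\frac{j(R_1)}{\varphi_0(R_1)}+\int_0^{R_1}\frac{\varphi_0'^2}{\varphi_0^2}\,r\,dr>0 .$$

This means $\varepsilon_0<b^2R_1^2/8$, a contradiction.

The next two properties use the Wronskian method, which goes back to an argument of Martin reproduced in Ref. [5] (see also Ref. [8]). Let $\varphi,\hat\varphi$ be two of the above eigenfunctions, with effective potentials $U,\hat U$ of the form $\mu A_l^2+V$ and level difference $\Delta=\hat\varepsilon-\varepsilon$. Then $W=r\mu(\hat\varphi'\varphi-\hat\varphi\varphi')$ is continuous, and

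$$W'=(\hat U-U-\Delta)\,r\varphi\hat\varphi,\qquad W(0)=W(R_2)=0. \tag{2}$$

**(b) For $\sigma\ge1/2$ and $\hat b>b$, the ratio $\varphi_0(r;\hat b)/\varphi_0(r;b)$ is strictly decreasing.**

Here $\hat U-U=c\mu r^2$ with $c>0$. This difference jumps downward at $R_1$, so it is not monotone. Let $M_1$ and $M_2$ be the averages of $\mu r^2$ over the core and the coating with weight $r\varphi\hat\varphi$. By (a),

$$M_1\le R_1^2/2\le\sigma R_1^2<M_2 .$$

The condition $W(R_2)=0$ gives $cM_1<\Delta<cM_2$, and hence $W(R_1)<0$. In each layer $W$ is convex in the variable $\int r\varphi\hat\varphi\,dr$. Thus $W<0$ on $(0,R_2)$.

**(c) If $l\ne0$ and $\varepsilon_l\ge\varepsilon_0$, then $\varphi_0/\varphi_l$ is strictly decreasing.**

Take $\varphi=\varphi_0$ and $\hat\varphi=\varphi_l$. The function $\hat U-U=\mu(l^2/r^2-lb)$ decreases as long as it is positive, and remains negative once it has become so. Since $\Delta\ge0$, $W'$ changes sign once, from plus to minus. Hence $W>0$.

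### 2.2. Ordering of the levels

**(d) One has $\varepsilon_l\ge\varepsilon_0$ for all $l$, provided that**

$$(1-\sigma)\,b+\frac{1-\sigma^2}{4\sigma}\,R_1^2b^2\le V_0. \tag{3}$$

We denote by $b_1$ the largest field satisfying (3), with $b_1=\infty$ for $\sigma=1$.

First we show that $\varepsilon_0\ge b$. Put $\beta=br/2$ in the core and $\beta=\sigma br/2+(1-\sigma)bR_1^2/2r$ in the coating. This function is continuous. Expanding $\int\mu(f'+\beta f/\mu)^2r\,dr\ge0$ gives

$$T_0[f]\ge\int\left[\frac{(r\beta)'}r-\frac{\beta^2}\mu+\frac{\mu b^2r^2}4+V\right]f^2\,r\,dr .$$

The bracket equals $b$ in the core. In the coating it is at least $V_0+\sigma b-(1-\sigma^2)b^2R_1^2/4\sigma$, which is at least $b$ by (3).

Next put $\chi=\varphi_0e^{br^2/4}$ and $Y=r\mu e^{-br^2/2}\chi'$. In each layer

$$Y'=(\mu b+V-\varepsilon_0)\,re^{-br^2/2}\chi .$$

So $Y\le0$ in the core. At $R_1$ the jump of $Y$ is nonpositive, because $\mu\varphi_0'$ is continuous and $\sigma\le1$. In the coating $Y$ is monotone and ends at $Y(R_2)\le0$. Therefore $\chi$ and $\mu\chi^2$ are nonincreasing.

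For $l>0$ take $f=\varphi_0v$ with $v$ compactly supported in $(0,R_2)$. Using $v'^2+l^2v^2/r^2\ge l(v^2)'/r$, we find

$$T_l[f]-\varepsilon_0\|f\|_\perp^2=\int\mu\varphi_0^2\left[v'^2+\Big(\frac{l^2}{r^2}-lb\Big)v^2\right]r\,dr\ \ge\ -l\int v^2e^{-br^2/2}\,d(\mu\chi^2)\ge0 .$$

For $l<0$ we have $T_l\ge T_0$ directly.

### 2.3. The lowest level in a strong field

Let $\sigma<1$. Denote the Landau level of the coating by $e_*=V_0+\sigma b$, and put $\mathcal D=\partial_r-A_l$. Integration by parts gives

$$T_l[f]-e_*\|f\|_\perp^2=\sigma\|\mathcal Df\|_\perp^2+\int_0^{R_1}\left[(1-\sigma)(f'^2+A_l^2f^2)-V_0f^2\right]r\,dr. \tag{4}$$

The lowest eigenvalue of the magnetic Neumann Laplacian in a disc is $\Theta_0b+o(b)$, with $\Theta_0\approx0.59$ [9]. Hence, for large $b$ and all $l$,

$$\int_0^{R_1}(f'^2+A_l^2f^2)\,r\,dr\ge\frac b2\|f\|_c^2. \tag{5}$$

On the half-line, for $l\ge0$, the kernel of $\mathcal D$ is spanned by the normalized Landau function $f_l\propto r^le^{-br^2/4}$. On its orthogonal complement $\mathcal D^*\mathcal D\ge2b$. For $l<0$ this inequality holds on all functions.

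The density $\rho_l=rf_l^2$ peaks at $r_l=\sqrt{(2l+1)/b}$, and $(\ln\rho_l)''=-b(1+r_l^2/r^2)$. Put $\delta=\sqrt{3\ln b/2b}$. For $r_l$ in a fixed compact subset of $(0,\infty)$, the points $r_l$ have spacing $O(1/b)$, and Laplace's method gives

$$\rho_l(r)=(1+o(1))\sqrt{b/\pi}\,e^{-b(r-r_l)^2}\ \text{ for } r-r_l=O(\delta),\qquad \rho_l(r)\le C\sqrt b\,e^{-b(r-r_l)^2/2}\ \text{ for all } r. \tag{6}$$

Let $\zeta$ be the piecewise linear cutoff that vanishes in the core and at $R_2$, and equals 1 on $[R_1+b^{-1/2},\,(R_1+3R_2)/4]$. By (4),

$$T_l[\zeta f_l]-e_*\|\zeta f_l\|_\perp^2=\sigma\int\zeta'^2\rho_l\,dr. \tag{7}$$

Choose $r_l$ in the middle of the coating. Then (4)–(7) give, for large $b$ and some $c_0>0$,

$$e_*\le\min_l\varepsilon_l\le e_*+O(e^{-c_0b}). \tag{8}$$

## 3. Calculation of the binding energy

The donor adds the potential $-2/\sqrt{r^2+z^2}$. In the sector $l$ the continuum begins at $\varepsilon_l$. The trial function $\varphi_le^{-\gamma|z|}$ with small $\gamma$ shows that there is a lowest level $E_l<\varepsilon_l$. It is simple, with a positive eigenfunction. Define

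$$B_l=\varepsilon_l-E_l,\qquad I=\min_l\varepsilon_l-\min_lE_l. \tag{9}$$

The quantity estimated in Ref. [1] is $B_0$, while $I$ is the true ionization energy. The minima exist because both levels tend to infinity with $|l|$.

Let $-\Lambda(r)$ be the lowest eigenvalue of $-\sigma\partial_z^2-2/\sqrt{r^2+z^2}$ on the line. The function $\Lambda(r)$ is strictly decreasing, and $\Lambda(r)\le2/r$. Let $\xi_*$ be the normalized eigenfunction at $r=R_1$, and put

$$\Lambda=\Lambda(R_1),\qquad D=-\Lambda'(R_1)=\int\frac{2R_1\,\xi_*^2\,dz}{(R_1^2+z^2)^{3/2}}>0. \tag{10}$$

These two numbers depend only on $R_1$ and $\sigma$.

### 3.1. A comparison principle

Fix $b$ and $l$, and drop the index $l$. Put $p=r\varphi^2$ and

$$h_r=-\mu(r)\,\partial_z^2-\frac{2}{\sqrt{r^2+z^2}} .$$

The operator $h_r$ depends on neither $b$ nor $l$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(dz)$. Substituting $\psi=\varphi v$ in the variational principle shows that $B$ is the smallest number for which

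$$q[v]=\int_0^{R_2}p\left[\mu\|v_r\|^2+(v,(h_r+B)v)\right]dr\ge0\quad\text{for all }v. \tag{11}$$

Every $v$ with finite $\int p(\|v\|^2+\|v_r\|^2+\|v_z\|^2)dr$ is admissible, since $p$ vanishes linearly or faster at both ends.

Let $\varphi u$ be the eigenfunction. Then $(p\mu u_r)_r=p(h_r+B)u$, and the norms $\|u\|,\|u_r\|,\|u_z\|$ are bounded in $r$. Near $R_1$ and $R_2$ this is ordinary elliptic regularity. Near the axis, $\varphi u/r^{|l|}$ solves a Coulomb equation in dimension $d=2|l|+3$. Removing the cusp factor $e^{-2|\mathbf x|/(d-1)}$ leaves an equation with bounded coefficients, and interior gradient estimates apply.

The flux $F=p\mu(u,u_r)$ is therefore continuous, and

$$F'=p\left[\mu\|u_r\|^2+(u,(h_r+B)u)\right],\qquad F(0)=F(R_2)=0. \tag{12}$$

**(e) If $B\ge\Lambda$ or $\sigma=1$, then $F<0$ on $(0,R_2)$.**

Suppose not. Then $F$ has a nonnegative maximum at some interior point $s$. If $B\ge\Lambda$, then in the coating $h_r+B\ge\Lambda-\Lambda(r)>0$. So $F'>0$ there, $F<0$ on $[R_1,R_2)$, and $s<R_1$. If $\sigma=1$, then $F'$ is continuous everywhere.

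In both cases $F'(s)=0$ and $\mu$ is constant on $(0,s]$. By (12), $(u(s),(h_s+B)u(s))\le0$. The Coulomb potential is strictly increasing in $r$, so

$$(u(s),(h_r+B)u(s))<0\qquad\text{for } r<s .$$

Take $v(r)=u(s)$ for $r<s$ and $v(r)=u(r)$ for $r\ge s$. Then

$$q[v]=\int_0^sp\,(u(s),(h_r+B)u(s))\,dr-F(s)<0,$$

which contradicts (11).

**(f) Let two choices of $(b,l)$ have weights $p,\tilde p$ and binding energies $B,\tilde B$, with $w=p/\tilde p$ strictly decreasing. If $\tilde B\ge\Lambda$ or $\sigma=1$, then $B>\tilde B$.**

Use $\tilde u$ as a trial function for the weight $p$. By (12) and (e),

$$\int p\left[\mu\|\tilde u_r\|^2+(\tilde u,(h_r+\tilde B)\tilde u)\right]dr=\int w\tilde F'\,dr=-\int w'\tilde F\,dr<0 .$$

The boundary terms vanish because $w\tilde F=p\mu(\tilde u,\tilde u_r)$. Comparison with (11) gives $B>\tilde B$.

### 3.2. Growth with the field

**Result 1.** *Let $1/2\le\sigma\le1$ and $b_0\ge0$. Suppose that $B_0(b_0)\ge\Lambda$, or that $\sigma=1$. Then $B_0$ is strictly increasing on $[b_0,\infty)$ and tends to infinity. For $b_0\le b\le b_1$ the donor ground state is unique and has $l=0$, and $I(b)=B_0(b)$.*

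By (b) and (f), $B_0(b)>B_0(b_0)$ for every $b>b_0$. The hypothesis therefore holds at $b$ as well, and strict monotonicity follows.

Now let $b_0\le b\le b_1$ and $l\ne0$. By (d), $\varepsilon_l\ge\varepsilon_0$. If $B_l\ge\Lambda$ or $\sigma=1$, then (c) and (f) give $B_l<B_0$. Otherwise $B_l<\Lambda\le B_0$. In either case $E_l>E_0$, and so $I=B_0$.

For the last assertion we need a lower bound. By (a), the density $\varphi_0^2$ is a mixture of uniform densities on discs, whose mean squared radius is $2\langle r^2\rangle$. The average of $1/|\mathbf x|$ over a disc of radius $a$ at height $z$ is $2/(\sqrt{a^2+z^2}+|z|)$. This is convex and decreasing in $a^2$. Jensen's inequality and (11) give, for any normalized $\xi(z)$,

$$B_0\ge\int\frac{4\,\xi^2\,dz}{\sqrt{a^2+z^2}+|z|}-\|\xi'\|^2\qquad\text{if } a^2\ge2\langle r^2\rangle. \tag{13}$$

A trial function supported in $r<b^{-1/2}$ gives $\sigma b^2\langle r^2\rangle/4\le\varepsilon_0=O(b)$. So we may let $a\to0$ as $b\to\infty$, and the right side of (13) diverges for a fixed Gaussian $\xi$.

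This last step did not use the hypothesis on $B_0(b_0)$. Thus every wire with $\sigma\ge1/2$ satisfies the criterion beyond some field.

### 3.3. Wires for which growth starts at zero field

**Result 2.** *If*

$$\tfrac12\le\sigma\le1,\qquad R_1\ge0.4,\qquad V_0R_1^2\ge8, \tag{14}$$

*then $B_0(0)>\Lambda$ for every coating thickness.*

*Upper bound for $\Lambda$.* Put $\varrho=\sqrt{R_1^2+z^2}$ and $\alpha=\sqrt2/R_1$. The positive function $(1+\alpha\varrho)e^{-\alpha\varrho}$ is an eigenfunction of $-\partial_z^2-2\alpha/\varrho$ with eigenvalue $-\alpha^2$ [10]. Hence this operator is at least $-\alpha^2$.

If $\sigma\alpha\ge1$, dividing by $\alpha$ gives $\Lambda\le\alpha$. If $\sigma\alpha<1$, multiplying by $\sigma$ and using $\varrho\ge R_1$ gives $\Lambda\le\sigma\alpha^2+2(1-\sigma\alpha)/R_1$. For $\sigma\ge1/2$ we obtain

$$\Lambda\le\max\left\{\frac{\sqrt2}{R_1},\ \frac2{R_1}-\frac{\sqrt2-1}{R_1^2}\right\}. \tag{15}$$

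*Width of the transverse state.* We show that $\langle r^2\rangle\le0.65R_1^2$ at $b=0$. Put $s=r/R_1$ and $k^2=\varepsilon_0R_1^2$, and rescale $\varphi_0$ so that it equals 1 at $s=1$. In the core $\varphi_0=J_0(ks)/J_0(k)$, and positivity requires $k<2.405$. Put

$$\kappa^2=(V_0R_1^2-k^2)/\sigma\ge8-k^2,\qquad m=\sqrt{4\kappa^2-1}.$$

In the coating, $y=\sqrt s\,\varphi_0$ satisfies $y''=(\kappa^2-1/4s^2)y\ge m^2y/4$ and vanishes at the wall. The maximum principle gives

$$s\varphi_0^2\le e^{-m(s-1)},\qquad -\partial_s\varphi_0(1+)\ge\frac{m+1}2\ge\kappa .$$

Let $\nu=J_1(k)/J_0(k)$, which increases with $k$. The matching condition gives $k\nu\ge\sigma\kappa\ge\sqrt{(8-k^2)/2}$. At $k=1.5$ the two outer expressions are $1.635$ and $1.696$, so $k>1.5$.

The standard Bessel integrals give, for the core,

$$S_1=\int_0^1(0.65-s^2)\varphi_0^2\,s\,ds=\frac{19}{120}(1+\nu^2)+\frac\nu{3k}\Big(\frac\nu k-1\Big)\ge\frac3{40}+\frac{19}{120}\nu^2 .$$

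For the coating,

$$S_2=\int_{s>1}(s^2-0.65)\varphi_0^2\,s\,ds\le\frac{0.35}m+\frac2{m^2}+\frac2{m^3}.$$

- For $1.5<k\le1.8$ we have $\nu>1.08$ and $m>4.2$, so $S_1>0.25>S_2$.
- For $k>1.8$ we have $\nu>1.7$ and $m>2.8$, so $S_1>0.5>S_2$.

This proves the width bound.

*Lower bound for $B_0$.* In (13) take $\xi\propto(a^2+z^2)^{-3/4}$ and $a^2=1.3R_1^2$. The integrals are elementary:

$$B_0(0)\ge\frac{2\pi-4}a-\frac3{10a^2}>\frac2{R_1}-\frac3{13R_1^2}. \tag{16}$$

For $R_1\ge0.4$ the last expression exceeds both entries in (15).

### 3.4. Failure of growth in thin wires

**Result 3.** *Let $1/2\le\sigma<1$. Put $R_i=\eta\bar R_i$, $V_0=\bar V_0/\eta^2$ and $b=\bar b/\eta^2$, with the barred quantities fixed. Then*

$$B_0=\frac{4\ln^2\eta}{\langle\mu\rangle}\,(1+o(1)),\qquad\eta\to0. \tag{17}$$

*The average $\langle\mu\rangle$ is independent of $\eta$ and strictly increasing in $\bar b$. Hence, of any two values of $\bar b$, the larger gives the smaller binding energy when $\eta$ is small enough.*

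The squared logarithm is the familiar one of the one-dimensional Coulomb problem [11]. The monotonicity of $\langle\mu\rangle$ follows from (b), since the probability of the core increases with the field.

Rescale lengths by $\eta$. The wire is then fixed, the donor potential is $-2\eta/|\mathbf x|$, and the binding energy is $\eta^2B_0$. Put $L=\ln(1/\eta)$. The trial function $v=e^{-\gamma|z|}$ with $\gamma=2\eta L/\langle\mu\rangle$ has energy at most $\langle\mu\rangle\gamma^2-4\eta\gamma L(1+o(1))$ relative to $\varepsilon_0$. This gives the lower bound in (17).

For the upper bound, let $\varepsilon_0+\omega(k)$ be the lowest level of the form $T_0[f]+k^2\int\mu f^2r\,dr$. Then $\omega\ge\sigma k^2$, and $\omega=\langle\mu\rangle k^2+O(k^4)$ for small $k$. For a normalized $\psi$, let $K\ge0$ be its impurity-free energy above $\varepsilon_0$, and put $N=\sup_z\|\psi(\cdot,z)\|_\perp^2$. Fourier transformation in $z$ and the Schwarz inequality give

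$$N\le(K+\gamma^2)\int\frac{dk}{2\pi(\omega+\gamma^2)}=(K+\gamma^2)\,\frac{1+o(1)}{2\gamma\sqrt{\langle\mu\rangle}},\qquad\gamma\to0 .$$

Split the Coulomb integral at $|z|=1$ and $|z|=1/\eta$. In the innermost region use $1/|\mathbf x|\le1/r$ and the form boundedness of $1/r$ with respect to $T_0$. The attraction is then at most

$$C\eta(K+N)+4\eta LN+2\eta^2 .$$

Choose $\gamma=2\tau\eta L/\sqrt{\langle\mu\rangle}$ with fixed $\tau>1$. For small $\eta$ the attraction is at most $K+\gamma^2+2\eta^2$. Hence $\eta^2B_0\le\gamma^2+2\eta^2$, and letting $\tau\to1$ proves (17).

### 3.5. The ionization energy in a strong field

**Result 4.** *For every $\sigma<1$, $V_0\ge0$ and $R_2>R_1$,*

$$I(b)=\Lambda-D\sqrt{\frac{3\ln b}{2b}}\;(1+o(1)),\qquad b\to\infty. \tag{18}$$

*In any donor ground state the probability of the core is $O(b^{-3/2}\sqrt{\ln b})$.*

By (8), it suffices to prove $\min_lE_l=e_*-\Lambda+D\delta(1+o(1))$.

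*Upper bound for the energy.* Fix $\tau>1$ and choose $l$ with $r_l=R_1+\tau\delta+O(1/b)$. Use the trial function $\zeta f_l\xi_*$. Since $b\delta^2=\tfrac32\ln b$, Eq. (6) shows that the cost (7) is $b^{1-3\tau^2/2+o(1)}=o(\delta)$, and that $\|\zeta f_l\|_\perp\to1$. In the coating,

$$(\xi_*,h_r\xi_*)\le-\Lambda+D(r-R_1)+C(r-R_1)^2 .$$

Averaging with the density $\zeta^2\rho_l$ gives $E_l\le e_*-\Lambda+\tau D\delta(1+o(1))$.

*Lower bound for the energy.* We use $h_r\ge-2/r$ in the core and $h_r\ge-\Lambda(r)$ in the coating. On a disc, $1/r$ is infinitesimally form bounded:

$$\int_0^{R_1}\frac2r f^2\,r\,dr\le\frac{1-\sigma}2\|f'\|_c^2+C\|f\|_c^2 .$$

Put $c=\min\{\sigma,(1-\sigma)/5\}$. By (4) and (5), for large $b$ the energy of any normalized $\psi$ in the sector $l$ is at least $e_*-\Lambda+\int\mathcal A[\psi(\cdot,z)]\,dz$, where

$$\mathcal A[f]=\sigma\|\mathcal Df\|_\perp^2+cb\|f\|_c^2+\int_{R_1}^{R_2}\big(\Lambda-\Lambda(r)\big)f^2\,r\,dr. \tag{19}$$

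Extend $f$ by zero and write $f=\alpha f_l+g$ with $g\perp f_l$. For $l<0$ put $\alpha=0$ and $g=f$. Let $P_l(s)=\int_0^s\rho_l\,dr$. Fix $0<\theta<\theta'<1$ and put

$$\Gamma=\Lambda-\Lambda(R_1+\theta\delta)=\theta D\delta(1+o(1)).$$

We use three inequalities:

- $\|\mathcal Df\|_\perp^2\ge2b\|g\|_\perp^2$;
- $\|f\|_c^2\ge\frac12\alpha^2P_l(R_1)-\|g\|_\perp^2$;
- $\int_0^{R_1+\theta\delta}f^2r\,dr\le2\alpha^2P_l(R_1+\theta\delta)+2\|g\|_\perp^2$.

Together they give

$$\mathcal A[f]\ge\Gamma\|f\|_\perp^2+(\sigma b-2\Gamma)\|g\|_\perp^2+\alpha^2\left[\frac{cb}2P_l(R_1)-2\Gamma P_l(R_1+\theta\delta)\right]. \tag{20}$$

The probability $P_l(s)$ decreases with $l$, because $\rho_{l+1}/\rho_l\propto r^2$. Let $l_0$ be the first integer with $r_{l_0}\ge R_1+\theta'\delta$.

For $l\ge l_0$, Eq. (6) gives $P_l(R_1+\theta\delta)\le P_{l_0}(R_1+\theta\delta)=o(1)$.

For $0\le l<l_0$, integrate (6) over $[R_1-b^{-1/2},R_1]$ to get

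$$bP_l(R_1)\ge bP_{l_0}(R_1)\ge b^{1-3\theta'^2/2-o(1)} .$$

This is much larger than $\Gamma$, so the bracket in (20) is positive.

Thus $\mathcal A[f]\ge\Gamma(1-o(1))\|f\|_\perp^2$ uniformly in $l$. Letting $\theta\to1$ and $\tau\to1$ proves (18).

Finally, a ground state satisfies $\int\mathcal A\,dz=O(\delta)$, and all three terms in (19) are nonnegative. The second term bounds the core probability by $O(\delta/b)$. The third shows that the state concentrates at $r=R_1$.

## 4. Discussion of results

We take the GaAs/Ga$_{1-x}$Al$_x$As parameters of Ref. [1]: $E_R=5.2$ meV, $H_0\approx6$ T and $Q_e=0.6$. They give $V_0\approx144x$ and $\sigma\approx1/(1+1.24x)$, so $\sigma>0.64$ for all $x\le0.45$. The five unequal-mass wires in Fig. 3 of that paper are:

| $R_1$ | $x$ | $\sigma$ | $V_0R_1^2$ |
|---|---|---|---|
| 1 | 0.3 | 0.73 | 43 |
| 0.75 | 0.1 | 0.89 | 8.1 |
| 0.75 | 0.2 | 0.80 | 16 |
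| 0.75 | 0.3 | 0.73 | 24 |
| 0.5 | 0.3 | 0.73 | 10.8 |

All of them satisfy (14). Their exact binding energy $B_0$ therefore increases strictly at every field and for every coating thickness. They also satisfy (3) at $b=15$, so $B_0$ is the true ionization energy at least up to about 90 T. The equal-mass curve is covered by the case $\sigma=1$, for which $I=B_0$ increases at all fields.

For $\sigma<1$ the two energies eventually separate. Under (14), the continuous function $I$ starts above $\Lambda$, increases up to $b_1$, and lies below $\Lambda$ at all sufficiently large fields. So it attains its maximum at a finite field and ends *below its zero-field value*, while $B_0\to\infty$. The same number $\Lambda$ thus serves as the criterion for growth and as the strong-field limit.

This restricts the picture in Ref. [1], where a strong field localizes the electron near the axis and makes the coating irrelevant. That picture cannot describe the ground state as $b\to\infty$. The electron then occupies a Landau orbit in the coating, close to the interface. Both terms of (18) depend on the core radius and the coating mass, and neither depends on $V_0$ or $R_2$. Ring-like states of this kind are known in type-II dots [12], where the band offset produces them. Here the band offset opposes them, and the mass difference alone is responsible.

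The Landau levels of the core and the coating cross at $b=V_0/(1-\sigma)$, about 950 T for $x=0.3$. A parabolic band is not quantitatively reliable at such fields, so for GaAs Result 4 is a statement about the model. We have not located the maximum of $I$ or treated growth for $m_2>2m_1$. The condition $B_0\ge\Lambda$ is sufficient, and Result 3 shows that it cannot be dropped, but we do not claim that it is necessary.
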